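\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\qed{\hfill$\square$\medskip}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
\Large Finite sums of projections,\\
Gelfand-Tsetlin flows, and balanced sequences
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} We characterize the operators on a separable
Hilbert space that are sums of finitely many orthogonal projections.
The answer was known for operators of finite rank and for operators of
essential norm greater than one. In the remaining case the operator
must be a compact perturbation of the identity on its range. We show
that it is a finite sum of projections exactly when its eigenvalues
above and below~1 satisfy two families of majorization inequalities
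with a dilated index. The least dilation determines the least number
of summands up to an absolute constant factor, and this is true for
matrices as well.

The same inequalities describe the compact self-adjoint operators that
are real parts of nilpotent operators. The proofs use the flow model of
Gelfand-Tsetlin patterns due to Danilov, Karzanov and Koshevoy.
\end{quote}

\noindent
{\em Keywords}: Sum of projections, Compact operator, Gelfand-Tsetlin
pattern, Majorization, Transportation problem

\section{Introduction}\label{sec:intr}

Let $H$ be a separable complex Hilbert space of finite or infinite
dimension. All operators in this paper are bounded, and all projections
are orthogonal. For a nonzero positive operator $T$ on $H$, let
$\ell(T)$ be the least number of projections with sum $T$. We put
$\ell(T)=\infty$ if $T$ is not a finite sum of projections. Our main
problem is to tell from the spectrum of $T$ whether $\ell(T)$ is finite.

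The answer is known at two extremes. Fillmore~\cite{Fi} proved in 1969
that a positive operator of finite rank is a sum of projections if and
only if its trace is an integer not less than its rank. On the other
hand, $\ell(T)$ is finite whenever the essential norm $\|T\|_e$
exceeds~1; see Choi and Wu~\cite{CW} and Halpern, Kaftal, Ng and
Zhang~\cite{HKNZ}. (If $\dim H<\infty$, we set $\|T\|_e:=0$.) Between
these lie the operators of infinite rank with $\|T\|_e\le1$. For them
the problem has, to our knowledge, remained open; the partial results
are recalled in Remark~1 below.

To state the answer, consider weakly decreasing sequences
$a=(a_1,a_2,\ldots)$ of nonnegative reals tending to zero. A finite
sequence is extended by zeros. We write
$$
a[k]:=a_1+\ldots+a_k,\qquad a[0]:=0,\qquad |a|:=\sum\nolimits_i a_i\le\infty.
$$
For an integer $n\ge1$, we call two such sequences $a,b$
{\em $n$-balanced} if
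\begin{equation}\label{eq:bal}
a[k]\le b[nk]\quad\mbox{and}\quad b[k]\le a[nk]\qquad
\mbox{for all $k\ge1$}.
\end{equation}
They are {\em balanced} if~\eqref{eq:bal} holds for some $n$. Balanced
sequences satisfy $|a|=|b|$, and the converse is true for finite
sequences.

Let $T_0$ be the restriction of $T$ to $(\ker T)^\perp$. When $T_0-I$
is compact, we associate two sequences with $T$. The {\em excess} $a$
consists of the numbers $t-1$ for the eigenvalues $t>1$. The
{\em defect} $b$ consists of the numbers $1-t$ for the eigenvalues
$0<t<1$. (Eigenvalues are always counted with multiplicity.) For an
integer $m\ge0$, let $b^{(m)}$ be obtained from $b$ by putting $m$ ones
in front.

\begin{theorem}\label{tm:t1}
Let $T\ne0$ be a positive operator with $\|T\|_e\le1$. Then $T$ is a
finite sum of projections if and only if $T_0-I$ is compact and there
is an integer $m\ge0$ such that $a$ and $b^{(m)}$ are balanced.
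Moreover, if $n$ is the least integer for which $a$ and some $b^{(m)}$
are $n$-balanced, then
$$
n\le\ell(T)\le1145\,n,
$$
and $\ell(T)\le90\,n$ when $T$ has infinite rank.
\end{theorem}

Together with the quoted result for $\|T\|_e>1$, this describes all
finite sums of projections. For $T$ of finite rank, the criterion reads
$|a|-|b|=m$, which is Fillmore's condition. The bounds on $\ell(T)$ do
not depend on the dimension, so they carry information in this case too.

The integer $m$ can matter outside the trace class. For example, let
$b_j:=1/(2j\log(j+2))$, and let $a$ be obtained from $b$ by adding
$\theta\ge0$ to the first term. Then $|a|=|b|=\infty$. For fixed $m,n$
and $k\to\infty$, we have
$$
a[k]-b^{(m)}[nk]\to\theta-m\quad\mbox{and}\quad
b^{(m)}[k]-a[nk]\to m-\theta .
$$
So~\eqref{eq:bal} forces $\theta=m$, and for $\theta=m$ it holds with
$n=m+1$. Thus the corresponding operator is a finite sum of projections
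precisely when $\theta$ is an integer.

\medskip
Our second result concerns block matrices with zero diagonal. Let $K$
be a compact self-adjoint operator on $H$. Call a closed subspace
{\em neutral} if the compression of $K$ to it is zero. Let $h(K)$ be
the least $r\ge1$ such that $H$ is an orthogonal sum of $r$ neutral
subspaces, and $h(K):=\infty$ if there is no such $r$. Write
$K=K_+-K_-$ for the decomposition into positive and negative parts. The
{\em spectral sequences} of $K$ are the decreasingly ordered eigenvalue
sequences of $K_+$ and $K_-$.

\begin{theorem}\label{tm:t2}
The number $h(K)$ is finite if and only if the spectral sequences of
$K$ are balanced. If $n$ is the least integer for which they are
$n$-balanced, then $n\le h(K)\le1145\,n$, and $h(K)\le90\,n$ when
$\dim H=\infty$.
\end{theorem}

\begin{corollary}\label{cor:nil}
For a compact self-adjoint operator $K$, the following are equivalent:
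\begin{itemize}
\item[\rm(i)] the spectral sequences of $K$ are balanced;
\item[\rm(ii)] $K$ is the real part of a nilpotent operator;
\item[\rm(iii)] $U_1KU_1^*+\ldots+U_rKU_r^*=0$ for some $r\ge1$ and
some unitaries $U_1,\ldots,U_r$.
\end{itemize}
\end{corollary}

Our method comes from the work of Danilov, Karzanov and
Koshevoy~\cite{DKK}. They represent a Gelfand-Tsetlin pattern by a flow
in a layered digraph, that is, by a superposition of lattice paths. The
row sums depend linearly on the flow, so one can reroute the paths one
at a time and add up the results. We use this in two ways. Averaging
over all routes of each path produces patterns with equal row sums, and
these give neutral vectors. Cutting each path into pieces of dyadic
length produces a sparse transportation plan from the positive
eigenvalues to the negative ones. The plan tells us which neutral
vectors can be split off simultaneously.

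In Section~\ref{sec:proof1} we derive Theorem~\ref{tm:t1} from
Theorem~\ref{tm:t2}. Section~\ref{sec:flow} contains the two
constructions with paths. Theorem~\ref{tm:t2} and
Corollary~\ref{cor:nil} are proved in Section~\ref{sec:proof2}.
Section~\ref{sec:concl} gives examples and one more application. Two
remarks on earlier work close the present section.

\medskip
\noindent
\underline{Remark~1}.
A survey of the problem is given by Wu~\cite{Wu}. Sums of two
projections were described in~\cite{Fi}, and the scalar operators that
are sums of a given number of projections in~\cite{KRS}. Kaftal, Ng and
Zhang~\cite{KNZ} characterized the strongly convergent sums of possibly
infinitely many projections. When $T_0-I$ is compact, their condition
is that $|a|=\infty$, or that $|a|-|b|$ is a nonnegative integer.

The results closest to ours are two necessary conditions for finite
sums. By~\cite{CW}, either $|a|=|b|=\infty$, or both sums are finite
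and $|a|-|b|$ is a nonnegative integer. By~\cite{HKNZ}, an infinite
excess and an infinite defect must generate the same operator ideal.
The example above with $\theta=1/2$ satisfies both conditions, so they
are not sufficient; a trace class example is given in
Section~\ref{sec:concl}. In factors of type ${\rm II}_1$ the problem was
solved by Cao, Fang and Yao~\cite{CFY}.

\medskip
\noindent
\underline{Remark~2}.
If infinitely many neutral subspaces are allowed, the only condition is
$\tr K_+=\tr K_-$; see Fan~\cite{Fan}. This belongs to the theory of
diagonals of operators, for which we refer to~\cite{LW,BJ1,BJ3}. Real
parts of {\em quasi}nilpotent operators were described in~\cite{FFS}.
For a matrix, $\ell(T)$ can in principle be found by testing Horn's
inequalities~\cite{Ful} for all possible ranks of the summands.

Inequalities with a dilated index occur in the uniform majorization of
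Kalton and Sukochev~\cite{KS}. Dyadic decomposition of eigenvalue
sequences is a standard device in the study of traces and
commutators~\cite{Pi,DFWW}, and it is part of our proof of
Proposition~\ref{pr:plan}. No result of these three papers is needed
below.

\section{Proof of Theorem~\ref{tm:t1}}\label{sec:proof1}

Here we assume Theorem~\ref{tm:t2}. The passage from sums of
projections to operator matrices with identity diagonal blocks is known
(cf.~\cite{CW,KNZ}), and we include the argument.

Let $T=P_1+\ldots+P_r$, where the $P_i$ are projections. Define
$V:\bigoplus_i P_iH\to H$ by $V(y_1,\ldots,y_r):=y_1+\ldots+y_r$. Then
$VV^*=T$. The $(i,j)$ block of $V^*V$ is the restriction of $P_i$ to
$P_jH$; in particular, the diagonal blocks are identities.

Since $\|T\|_e\le1$, the images $p_i$ of the $P_i$ in the Calkin
algebra satisfy $p_i+p_j\le1$ for $i\ne j$. Hence $p_ip_j=0$, and the
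off-diagonal blocks of $V^*V$ are compact. So $V^*V-I$ is compact, and
$m:=\dim\ker V$ is finite. By the polar decomposition, $V^*V-I$ is
unitarily equivalent to
$$
K_m:=(T_0-I)\oplus(-I_m),
$$
where $I_m$ is the identity on $\mathbb C^m$. Thus $T_0-I$ is compact
and $h(K_m)\le r$.

Conversely, let $T_0-I$ be compact and $h(K_m)=r<\infty$ for some $m$.
Let $Q_1,\ldots,Q_r$ be the projections onto the corresponding neutral
subspaces, and put $G:=I+K_m=T_0\oplus0$. Then $Q_iGQ_i=Q_i$, so
$G^{1/2}Q_i$ is a partial isometry and $P_i:=G^{1/2}Q_iG^{1/2}$ is a
projection. These projections sum to $G$ and vanish on $\ker G$. Hence
$T_0$, and therefore $T$, is a sum of $r$ projections.

We have shown that $\ell(T)=\infty$ if $T_0-I$ is not compact, and that
$\ell(T)=\min_m h(K_m)$ if it is. The spectral sequences of $K_m$ are
$a$ and $b^{(m)}$. If $T$ has infinite rank, then $K_m$ acts on an
infinite-dimensional space. All claims now follow from
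Theorem~\ref{tm:t2}. \qed

\section{Patterns and Flows}\label{sec:flow}

We say that $K$ {\em reduces} to $K'$ {\em at cost} $r$ if $K'$ is the
compression of $K$ to the orthogonal complement of $r$ pairwise
orthogonal neutral subspaces, some of which may be zero. The following
properties are immediate.
\begin{itemize}
\item Costs add up along successive reductions.
\item If each $K_\gamma$ reduces to $K'_\gamma$ at cost at most $r$,
then $\bigoplus K_\gamma$ reduces to $\bigoplus K'_\gamma$ at cost $r$.
(Form the $i$-th neutral subspace from the $i$-th subspaces of all
summands.)
\item If $K$ reduces to a zero operator at cost $r$, then
$h(K)\le r+1$.
\end{itemize}

For a tuple or sequence $\lambda$, let $N_\lambda(s)$ be the number of
its entries greater than $s$. We use the converse of Cauchy's
interlacing theorem~\cite[Section~4.3]{HJ}: if a Hermitian matrix has
eigenvalues $\lambda_1\ge\ldots\ge\lambda_{p+1}$ and
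$\lambda_j\ge\mu_j\ge\lambda_{j+1}$ for $j=1,\ldots,p$, then its
compression to some hyperplane has eigenvalues $\mu_1,\ldots,\mu_p$.

\begin{proposition}\label{pr:path}
Let $r\ge1$ and $m\ge0$. Let $\lambda\in\mathbb R^{m+r}$ and
$\bar\lambda\in\mathbb R^m$ be weakly decreasing tuples with the same
sum, such that
\begin{equation}\label{eq:shift}
0\le N_\lambda(s)-N_{\bar\lambda}(s)\le r
\end{equation}
for all but finitely many $s\in\mathbb R$. Then a Hermitian matrix with
eigenvalues $\lambda$ reduces at cost $r$ to one with eigenvalues
$\bar\lambda$.
\end{proposition}

\noindent{\bf Proof.}
We need a trapezoidal Gelfand-Tsetlin pattern with extreme rows
$\bar\lambda,\lambda$ and with all row sums equal. Its existence
follows from~\cite{DKK}, where the possible vectors of row sum
increments are shown to form a permutohedron; one takes the center.
Here is the corresponding flow.

Fix $c$ smaller than all entries of $\lambda$ and $\bar\lambda$. For
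$s>c$ satisfying~\eqref{eq:shift}, let $(Y_0(s),\ldots,Y_r(s))$ be a
lattice path from $N_{\bar\lambda}(s)$ to $N_\lambda(s)$ with steps 0
and~1, chosen uniformly at random. Note that $Y_i(s)\le m+i$. Define
$$
\lambda^{i}_j:=c+\int_c^\infty\Pr\{Y_i(s)\ge j\}\,ds,
\qquad i=0,\ldots,r,\quad j=1,\ldots,m+i.
$$
Then $\lambda^0=\bar\lambda$ and $\lambda^r=\lambda$. From
$Y_i\le Y_{i+1}\le Y_i+1$ we get
$\lambda^{i+1}_j\ge\lambda^i_j\ge\lambda^{i+1}_{j+1}$. Each step of the
random path has the same expectation. Therefore the row sum
$$
\sum\nolimits_j\lambda^i_j=(m+i)c+\int_c^\infty{\rm E}\,Y_i(s)\,ds
$$
is an affine function of $i$. It has the same value at $i=0$ and $i=r$,
so it is constant.

Now compress the matrix $r$ times to a hyperplane, obtaining the
spectra $\lambda^{r-1},\ldots,\lambda^0$ in turn. No step changes the
trace, so each removed line is neutral. \qed

Let $K$ be compact and self-adjoint. A {\em move} selects finitely many
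nonzero eigenvalues of $K$ and replaces each by a number between it
and~0 (inclusive), preserving their sum. Each selected eigenvalue
sweeps the open interval between its old and new values. We may assign
to the move any {\em cost} $r\ge1$ such that no point lies in more than
$r$ of these intervals. The {\em gain} of the move is then $d-r$, where
$d$ is the number of selected eigenvalues replaced by~0.

\begin{corollary}\label{cor:move}
Consider a family of moves of cost at most $R$ that select pairwise
disjoint sets of eigenvalues. Suppose that each move of negative gain
$-z$ is allotted its own $z$ vectors from an orthonormal basis of
$\ker K$. Then $K$ reduces at cost $R$ to an operator $K'$ whose
nonzero eigenvalues are those resulting from the moves. An orthonormal
basis of $\ker K'$ is formed by the vectors not allotted, together with
$z$ new vectors for each move of positive gain $z$.
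\end{corollary}

\noindent{\bf Proof.}
By the property of direct sums, it suffices to treat one move.
Restrict $K$ to the span of the selected eigenvectors and the
$\max\{0,r-d\}$ allotted vectors, and let $\lambda$ be the spectrum of
this restriction. Let $\bar\lambda$ consist of the new nonzero values
and $\max\{0,d-r\}$ zeros. Then $\bar\lambda$ is shorter than $\lambda$
by $r$ and has the same sum.

Let $s\ne0$ differ from all entries, and let $\xi(s)$ be the number of
swept intervals containing $s$. The difference
$N_\lambda(s)-N_{\bar\lambda}(s)$ equals $\xi(s)$ for $s>0$, and
$r-\xi(s)$ for $s<0$. So Proposition~\ref{pr:path} applies. \qed

The second construction is the point where~\eqref{eq:bal} is used.

\begin{proposition}\label{pr:plan}
If $a$ and $b$ are $n$-balanced, then there is a nonnegative matrix
$(x_{ij})_{i,j\ge1}$ with row sums $a_i$ and column sums $b_j$ that has
at most $44n$ nonzero entries in each row and in each column.
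\end{proposition}

\noindent{\bf Proof.}
The sequence $a$ is the superposition, over the levels $s>0$, of the
indicator functions of the segments $\{1,\ldots,N_a(s)\}$. We first cut
each segment separately.

Every integer $M\ge0$ has a unique expansion
$M=\sum_{t=0}^{\rho}\epsilon_t2^t$ with all $\epsilon_t\in\{1,2\}$,
the sum being empty for $M=0$. Put $\epsilon_t:=0$ for $t>\rho$.
Partition $\{1,\ldots,M\}$ into consecutive intervals
$I_0(M),I_1(M),\ldots$ of lengths $\epsilon_t2^t$. (For example,
$M=9$ gives $\{1\}$, $\{2,\ldots,5\}$, $\{6,\ldots,9\}$.) Then:
\begin{itemize}
\item[(a)] each $i\in I_t(M)$ satisfies $2^t\le i<2^{t+2}$;
\item[(b)] for $w\le t$, all residue classes modulo $2^w$ have equally
many elements in $I_t(M)$;
\item[(c)] $\min\{M,2^{t+1}-1\}\le|I_0(M)|+\ldots+|I_t(M)|
\le\min\{M,2^{t+2}-2\}$.
\end{itemize}

Now superpose the pieces. Let $a_{it}$ be the Lebesgue measure of the
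set $\{s>0: i\in I_t(N_a(s))\}$. Put $\alpha_t:=\sum_ia_{it}$ and
$A_t:=\alpha_0+\ldots+\alpha_t$, with $A_{-1}:=0$. Since $i\le N_a(s)$
means $s<a_i$, we have $\sum_ta_{it}=a_i$. We also have
$a[k]=\int_0^\infty\min\{N_a(s),k\}\,ds$. Integrating (a)--(c) over $s$
gives
\begin{gather}
a_{it}=0\quad\mbox{unless}\quad 2^t\le i<2^{t+2},\label{eq:supp}\\
\sum\bigl(a_{it}: i\equiv j\bmod 2^w\bigr)=2^{-w}\alpha_t
\qquad\mbox{for all $j$ and $0\le w\le t$},\label{eq:res}\\
a[2^{t+1}-1]\le A_t\le a[2^{t+2}-2]\qquad\mbox{for $t\ge-1$}.
\label{eq:part}
\end{gather}
Define $b_{ju}$, $\beta_u$ and $B_u$ from $b$ in the same way.

By~\eqref{eq:part}, both $A_t$ and $B_u$ tend to $|a|=|b|$. We match
the masses $\alpha_t$ and $\beta_u$ by the north-west corner rule: let
$\pi_{tu}$ be the length of $[A_{t-1},A_t]\cap[B_{u-1},B_u]$. Then
$\sum_u\pi_{tu}=\alpha_t$ and $\sum_t\pi_{tu}=\beta_u$. If
$\pi_{tu}>0$, then \eqref{eq:part} and~\eqref{eq:bal} give
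$$
b[2^u-1]\le B_{u-1}<A_t\le a[2^{t+2}-2]\le b[n(2^{t+2}-2)].
$$
Hence $2^u-1<n(2^{t+2}-2)$, and so $2^{u-t}<4n$. By symmetry,
\begin{equation}\label{eq:near}
\pi_{tu}>0\quad\mbox{implies}\quad 2^{|t-u|}<4n.
\end{equation}

Write $w:=\min\{t,u\}$, and define
$$
x_{ij}:=\sum 2^{w}\,\pi_{tu}\,\frac{a_{it}}{\alpha_t}\,
\frac{b_{ju}}{\beta_u},
$$
where the sum is over the pairs $(t,u)$ with $\pi_{tu}>0$ and
$i\equiv j\bmod2^w$. By~\eqref{eq:res} for $b$,
$$
\sum_jx_{ij}=\sum_{t,u:\ \pi_{tu}>0}\pi_{tu}\frac{a_{it}}{\alpha_t}
=\sum_ta_{it}=a_i.
$$
In the same way, the column sums are $b_j$.

Finally, fix $i$ and count the $j$ with $x_{ij}>0$.
By~\eqref{eq:supp}, at most two values of $t$ contribute. Fix one of
them. The terms with $u\ge t$ require $j\equiv i\bmod2^t$ and
$j<2^{u+2}<16n\cdot2^t$, which leaves at most $16n$ values of $j$.
By~\eqref{eq:near}, fewer than $\log_2(4n)\le2n$ values $u<t$ occur.
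Each of them requires $j\equiv i\bmod2^u$ and $2^u\le j<2^{u+2}$, which
leaves three values of $j$. The total is at most $2(16n+6n)=44n$. The
columns are treated symmetrically. \qed

\section{Proof of Theorem~\ref{tm:t2}}\label{sec:proof2}

Let $a,b$ be the spectral sequences of $K$. We begin with the lower
bound.

\medskip
\noindent{\bf Claim.}
{\it If $\sum_{l=1}^rU_lKU_l^*=0$ for some unitaries $U_l$, then $a$
and $b$ are $r$-balanced.}

\medskip
\noindent{\bf Proof.}
Let $E$ be spanned by orthonormal eigenvectors for the nonzero terms
among $a_1,\ldots,a_k$. Let $Q$ be the projection onto
$F:=U_1E+\ldots+U_rE$; then $\dim F\le rk$. The compression of
$U_lKU_l^*$ to $U_lE$ has trace $a[k]$. By Ky Fan's principle, its
compression to $F\ominus U_lE$ has trace at least $-b[rk]$. Hence
$$
0=\sum\nolimits_l\tr(QU_lKU_l^*Q)\ge r\,(a[k]-b[rk]).
$$
The other inequality in~\eqref{eq:bal} follows by passing to $-K$. \qed

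Suppose $h(K)=r<\infty$, and let $Q_1,\ldots,Q_r$ be the projections
onto the neutral subspaces. Put $U:=\sum_j\omega^jQ_j$, where
$\omega$ is a primitive $r$-th root of unity. Then
\begin{equation}\label{eq:aver}
\sum_{l=1}^rU^lKU^{-l}=r\sum_{j=1}^rQ_jKQ_j=0.
\end{equation}
By the Claim, $a$ and $b$ are $r$-balanced.

\medskip
For the upper bound, assume that $a$ and $b$ are $n$-balanced, and put
$\Delta:=44n$. By a {\em plan} for $K$ we mean a locally finite
bipartite graph, with parts $V_+,V_-$ and positive edge weights $x_e$,
that has the following property. If $x(v)$ denotes the total weight of
the edges at $v$, then the nonzero eigenvalues of $K$ are the numbers
$x(v)$ for $v\in V_+$ and $-x(v)$ for $v\in V_-$. Isolated vertices are
always discarded. Proposition~\ref{pr:plan} gives a plan with all
degrees at most $\Delta$. By K\H{o}nig's theorem (and compactness, if
the graph is infinite), its edge set is a union of $\Delta$ disjoint
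matchings.

Consider a finite subtree of the plan with $p$ vertices in $V_+$ and
$q$ vertices in $V_-$. {\em Erasing} its edges changes the
corresponding eigenvalues by a move of cost $\max\{p,q\}$. The number
$d$ for this move is the number of vertices that become isolated. By
Corollary~\ref{cor:move}, vertex-disjoint subtrees can be erased
simultaneously, provided that the kernel is large enough. What is left
of the graph is then a plan for the reduced operator. In particular:
\begin{equation}\label{eq:edge}
\parbox{0.82\textwidth}{erasing a single edge has cost 1 and gain at
least $-1$; the gain is nonnegative if one end of the edge is a leaf.}
\end{equation}
When all edges are erased, the operator has been reduced to zero. Three
cases are possible.

\medskip
{\em Case 1}. Let $\dim\ker K=\infty$. Split an orthonormal basis of
$\ker K$ into $\Delta$ infinite parts. Erase the $\Delta$ matchings one
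after another, using one part of the basis for each.
By~\eqref{eq:edge}, every matching is erased at cost~1. So
$h(K)\le\Delta+1$.

\medskip
{\em Case 2}. Let $\dim H=\infty$ and $\dim\ker K<\infty$. We create an
infinite-dimensional kernel by one reduction of cost~1.

The plan has infinitely many edges and bounded degrees. So both parts
are infinite, and every finite set of vertices is avoided by some edge.
Also $x(v)\to0$, because $K$ is compact. We can therefore choose
inductively infinitely many disjoint quadruples of distinct vertices
$u,u'\in V_+$ and $v,v'\in V_-$ such that $uv$ is an edge and
\begin{equation}\label{eq:small}
x(u')+x(v')<x_{uv}.
\end{equation}
For each quadruple, identify $u'$ with $u$ and $v'$ with $v$, merging
parallel edges and adding their weights. Then decrease the weight of
each edge $uv$ by $x(u')+x(v')$. The new graph has positive weights and
degrees at most $2\Delta$. Its vertex weights differ from the old ones
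by the replacements
$$
x(u)\to x(u)-x(v'),\quad x(u')\to0,\quad
x(v)\to x(v)-x(u'),\quad x(v')\to0.
$$
For each quadruple these replacements preserve the sum of the four
eigenvalues, so they form a move. Since $x_{uv}\le\min\{x(u),x(v)\}$,
relation~\eqref{eq:small} shows that the four swept intervals are
disjoint. Thus the move has cost~1 and gain~1.

By Corollary~\ref{cor:move}, $K$ reduces at cost~1 to an operator $K'$
with infinite-dimensional kernel, and the new graph is a plan for $K'$.
Applying Case~1 to this plan, we obtain
$h(K)\le2\Delta+2\le90n$.

\medskip
{\em Case 3}. Let $\dim H<\infty$. Now the kernel vectors have to be
counted. We may assume that the plan is a forest. Indeed, along a cycle
one can alternately add and subtract a constant until some edge
disappears, and this preserves all $x(v)$.

Put $g:=6\Delta+1$. Choose a maximal family of vertex-disjoint subtrees
with exactly $g$ vertices each, and call them {\em cores}. Let $P$ be
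their number. The components left after deleting the vertices of the
cores are called {\em twigs}. By maximality, each twig has at most
$g-1$ vertices. An edge lying neither in a core nor in a twig is a
{\em link}. No link joins two twigs. We erase the forest in four stages.

\smallskip
(i) Consider the twigs incident with at most one link. In each of them,
erase the edges one at a time, always at a leaf of the current forest.
This is possible because a tree with an edge has two leaves, and at
most one of them meets the link. Different twigs are treated
simultaneously, so the cost is at most $g-2$. Each link of these twigs
now ends in a leaf, and we erase all such links at cost $\Delta$, one
matching at a time. By~\eqref{eq:edge}, no kernel vector is used at
this stage.

Let $P'$ twigs and $L$ links remain. Each remaining twig is incident
with at least two links, so $2P'\le L$. Contracting the cores and these
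twigs gives a forest, so $L\le P+P'$. It follows that $L\le2P$.

\smallskip
(ii) Consider a core with $p$ vertices in $V_+$ and $q$ vertices in
$V_-$, incident with $l$ of the remaining links. It has $6\Delta$
edges, so $\min\{p,q\}\ge6$. Erasing it is a move of cost
$\max\{p,q\}\le g$ that isolates at least $g-l$ vertices. The gain is
therefore at least
$$
g-l-\max\{p,q\}=\min\{p,q\}-l\ge6-l.
$$
The sum of the gains over all cores is at least $6P-2L\ge L$. First
erase simultaneously all cores of nonnegative gain. They supply enough
kernel vectors to erase all other cores simultaneously. The cost is at
most $2g$, and afterwards the kernel has dimension at least $L$.

\smallskip
(iii) Erase the $L$ links at cost $\Delta$, one matching at a time.
By~\eqref{eq:edge}, this uses at most $L$ kernel vectors.

\smallskip
(iv) Only separate twigs are left. Erase them from the leaves, as
in~(i), at cost at most $g-2$.

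\smallskip
Adding up the costs, we obtain
$$
h(K)\le2(g-2)+2\Delta+2g+1=26\Delta+1\le1145\,n.
$$
Theorem~\ref{tm:t2} is proved. \qed

\noindent{\bf Proof of Corollary~\ref{cor:nil}.}
By Theorem~\ref{tm:t2}, condition (i) is equivalent to $h(K)<\infty$.
The latter implies (iii) by~\eqref{eq:aver}, and (iii) implies (i) by
the Claim.

If $Q_1,\ldots,Q_r$ are as in~\eqref{eq:aver}, then
$Z:=2\sum_{i<j}Q_iKQ_j$ satisfies $Z^r=0$ and has real part $K$.
Conversely, let $K$ be the real part of an operator $Z$ with $Z^r=0$.
The subspaces $H_j:=\ker Z^j\ominus\ker Z^{j-1}$, $j=1,\ldots,r$, are
pairwise orthogonal and span $H$. Since
$ZH_j\subseteq\ker Z^{j-1}$, each $H_j$ is neutral for $K$. So
$h(K)\le r$. \qed

\section{Concluding Remarks}\label{sec:concl}

In parts A and B, the sequences $a$ and $b$ are the excess and the
defect of a positive operator $T$ with $T_0-I$ compact.

\medskip
{\bf A.} Suppose that $a_j$ and $b_j$ both lie between two positive
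multiples of $j^{-p}$, where $p>0$. Theorem~\ref{tm:t1} then takes one
of three forms.
\begin{itemize}
\item If $p<1$, then $T$ is always a finite sum of projections. Indeed,
$a[k]$ and $b[k]$ are both of order $k^{1-p}$.
\item If $p=1$, then $T$ is a finite sum of projections if and only if
$a[k]-b[k]$ is bounded. Indeed, for $n\ge4$ the differences
$a[nk]-a[k]$ and $b[nk]-b[k]$ are of order $\log n$, uniformly in $k$.
\item If $p>1$, then $T$ is a finite sum of projections if and only if
$|a|-|b|$ is a nonnegative integer. Indeed, when $|a|=|b^{(m)}|$,
condition~\eqref{eq:bal} compares the tails of the two series, and both
tails are of order $k^{1-p}$.
\end{itemize}

\medskip
{\bf B.} The ideal condition of~\cite{HKNZ} can be read off
from~\eqref{eq:bal}. Put $c:=b^{(m)}$, and suppose that $a$ and $c$ are
$n$-balanced. Then
$$
k\,a_{2k}\le a[2k]-a[k]\le c[2nk]-c[\lfloor k/n\rfloor]
\le2nk\,c_{\lfloor k/n\rfloor+1},
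$$
and the same holds with $a$ and $c$ interchanged.

The earlier necessary conditions are not sufficient even in the trace
class. Let $a_j=2/(j\log^2j)$ and $b_j=1/(j\log^2j)$ for large $j$, and
choose the initial terms so that $|a|=|b|$. The two sequences generate
the same ideal, and $\tr(T_0-I)=0$. In Theorem~\ref{tm:t1} only $m=0$
is possible, and $b[k]\le a[nk]$ means
$\sum_{j>nk}a_j\le\sum_{j>k}b_j$. As $k\to\infty$, these two sums are
asymptotic to $2/\log k$ and $1/\log k$, whatever $n$ is. So $T$ is not
a finite sum of projections.

\medskip
{\bf C.} Kadison and Pedersen~\cite{KP} call positive operators $X$ and
$Y$ equivalent if
$$
X=\sum\nolimits_lZ_l^*Z_l\quad\mbox{and}\quad Y=\sum\nolimits_lZ_lZ_l^*
$$
for some family of operators $Z_l$, possibly infinite. For compact
operators we can tell when a finite family suffices.

\begin{proposition}
Positive compact operators $X,Y$ admit such a representation with
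finitely many terms if and only if their eigenvalue sequences are
balanced. A representation with $r$ terms makes the sequences
$r$-balanced, and $n$-balanced sequences admit a representation with
$44n$ terms.
\end{proposition}

\noindent{\bf Proof.}
Let $a,b$ be the eigenvalue sequences, and suppose there are $r$ terms.
Take a projection $E$ of rank at most $k$ with $\tr EX=a[k]$. Let $F$
be the projection onto $\sum_lZ_lEH$; its rank is at most $rk$. With
$\|\cdot\|_2$ the Hilbert-Schmidt norm,
$$
a[k]=\sum\nolimits_l\|Z_lE\|_2^2=\sum\nolimits_l\|FZ_lE\|_2^2
\le\sum\nolimits_l\|FZ_l\|_2^2=\tr FY\le b[rk].
$$
The other inequality is symmetric.

Conversely, split the support of the matrix from
Proposition~\ref{pr:plan} into $44n$ matchings. Let $e_i$ and $f_j$ be
orthonormal eigenvectors of $X$ and $Y$. Define $Z_l$ by
$Z_le_i:=\sqrt{x_{ij}}\,f_j$ for the pairs $ij$ in the $l$-th matching,
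and by zero on the orthogonal complement of these $e_i$. The row and
column sums of $(x_{ij})$ give the two required identities. \qed

{\bf D.} We have not tried to optimize the constants 90 and 1145.
Theorem~\ref{tm:t1} does not give the exact value of $\ell(T)$; in
particular, it does not describe the sums of three projections. When
$\|T\|_e>1$, the finiteness of $\ell(T)$ is quoted from~\cite{CW,HKNZ},
and we prove no estimate for it. It would be interesting to know
whether a formula accurate up to a constant factor exists in that case
too.

\end{document}
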